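# The Harnack inequality for parabolic fractional $p$-Laplace equations from a single test function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Prasad's intrinsic Harnack inequality for parabolic fractional $p$-Laplace equations with $p>2$ and measurable kernels. The inequality has no waiting time and has a time-integrated tail. We test the equation once, with a truncated negative power of the distance from the solution to an explicit barrier. This gives a growth lemma, from which continuity and the Harnack inequality follow by rescaling. The proof uses no De Giorgi or Moser iteration, no Sobolev inequality, no auxiliary boundary value problem and no earlier regularity theorem.

## 1. Introduction

### 1.1 The theorem

Let $n\ge1$, $p>2$ and $s\in(0,1)$. Put $N=n+sp$ and $F(z)=|z|^{p-2}z$. Let $K$ be a measurable kernel with
$$
K(x,y,t)=K(y,x,t),\qquad \lambda|x-y|^{-N}\le K(x,y,t)\le\Lambda|x-y|^{-N}
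$$
almost everywhere, where $0<\lambda\le\Lambda$. We call $n,p,s,\lambda,\Lambda$ the *data*. We study the equation
$$
\partial_tu(x,t)+\mathrm{P.V.}\int_{\mathbb R^n}F\big(u(x,t)-u(y,t)\big)K(x,y,t)\,dy=0,
$$
whose energy form is
$$
\mathcal E_t(u,\varphi)=\frac12\iint_{\mathbb R^n\times\mathbb R^n}F\big(u(x)-u(y)\big)\big(\varphi(x)-\varphi(y)\big)K(x,y,t)\,dx\,dy .
$$
Write $u_\pm=\max\{\pm u,0\}$ and $\omega(y)=(1+|y|)^{-N}$. Let $W_0^{s,p}(S)$ be the space of functions in $W^{s,p}(\mathbb R^n)$ that vanish a.e. outside $S$.

Throughout, a *solution* in an open cylinder $\Omega\times I$ means a locally bounded local weak solution. That is, $u:\mathbb R^n\times I\to\mathbb R$ is measurable,
$$
u\in L^\infty_{\rm loc}(\Omega\times I)\cap C_{\rm loc}(I;L^2_{\rm loc}(\Omega))\cap L^p_{\rm loc}(I;W^{s,p}_{\rm loc}(\Omega)),\qquad \int_{\mathbb R^n}|u(y,\cdot)|^{p-1}\omega(y)\,dy\in L^1_{\rm loc}(I),
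$$
and
$$
\int_S u\varphi\,dx\,\Big|_{t_1}^{t_2}-\int_{t_1}^{t_2}\!\!\int_S u\,\partial_t\varphi\,dx\,dt+\int_{t_1}^{t_2}\mathcal E_t(u,\varphi)\,dt=0 \tag{1}
$$
for all compact $S\subset\Omega$, all $[t_1,t_2]\subset I$ and all $\varphi\in W^{1,2}_{\rm loc}(I;L^2(S))\cap L^p_{\rm loc}(I;W^{s,p}_0(S))$.

Point values refer to the continuous representative, whose existence we prove in Section 4. The tail is
$$
\operatorname{Tail}_{p-1}(v;x_0,R,J)=\left[\frac{R^{sp}}{|J|}\int_J\int_{\mathbb R^n\setminus B_R(x_0)}\frac{|v(y,t)|^{p-1}}{|y-x_0|^N}\,dy\,dt\right]^{1/(p-1)}.
$$

**Theorem** (Prasad [P]). *Let $u$ be a solution with $k=u(x_0,t_0)>0$. For $r>0$ put $\tau=k^{2-p}r^{sp}$ and $J=(t_0-\tau,t_0+2\tau)$. Assume that the solution domain contains $B_{4r}(x_0)\times(t_0-2\tau,t_0+3\tau)$, and that $u\ge0$ a.e. in $B_R(x_0)\times(t_0-2\tau,t_0+3\tau)$ for some $R\ge4r$. Then*
$$
u(x_0,t_0)\le C\operatorname*{ess\,inf}_{B_r(x_0)\times(t_0,t_0+2\tau)}u+C\Big(\frac rR\Big)^{\frac{sp}{p-1}}\operatorname{Tail}_{p-1}(u_-;x_0,R,J), \tag{2}
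$$
*where $C$ depends only on the data.*

### 1.2 Previous results and proofs

For $p=2$, Kassmann and Weidner [KW] proved the Harnack inequality with a time-integrated tail and a waiting time.

Prasad's proof of (2) has two halves. The first shows that a positive point value forces weighted mass at earlier times. It rests on Liao's quantitative modulus of continuity [L]. The second shows that mass forces positivity. It compares $u$ with a barrier obtained by solving a Dirichlet problem for a time-changed kernel, and it bounds that barrier by a De Giorgi lemma from [APT].

Savchenko, Skrypnik and Yevgenieva [SSY] proved a Harnack inequality with a waiting time for doubly nonlinear equations. They use De Giorgi lemmas, expansion of positivity and a supremum estimate. They also report a 2026 preprint of Liao on intrinsic Harnack estimates and expansion of positivity, which I know only at second hand.

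The most direct earlier argument I know is that of Cassanello, De Filippis and Stanko [CDS], who credit work of Liao for the approach. They remove the waiting time for doubly nonlinear equations, on cylinders whose proportions depend on the data. In our range of exponents their proof has two main ingredients:

- a positivity estimate [CDS, Lemma 3.2], proved by a Caccioppoli inequality with moving levels, a parabolic Sobolev embedding and a De Giorgi iteration on shrinking cylinders;
- a separate local supremum estimate.

Continuity is assumed there. Both [SSY] and [CDS] treat more general equations than we do.

### 1.3 What is new

The theorem is Prasad's, and versions of the growth lemma below appear in [P] and [CDS]. Our contribution is the proof, which is simpler in two ways.

1. **The growth lemma needs no iteration and no embedding theorem.** Let $w$ be the difference between $u_+$ and an explicit barrier. For one fixed exponent $q$, a regularisation $\Phi$ of $\int w^{-q}\,dx$ satisfies $\Phi'\le C$ as long as $\Phi\le1$. The reason is that, by Chebyshev's inequality, the set where $w$ is small is then very thin. Each of its points therefore interacts strongly with its complement, and this outweighs the error caused by the barrier. The bound on $\Phi$ gives $w\ge0$.

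2. **No second estimate is needed.** The same lemma, applied to a constant minus $u$, replaces the modulus of continuity in [P] and the supremum estimate in [CDS]. It also shows that $u$ is continuous.

We obtain the theorem with its original hypotheses, cylinders and tail, using only basic real and functional analysis.

Several ideas are borrowed. Barriers whose height is driven by nonlocal mass go back to Silvestre [S] and are used for this equation in [P]. Absorbing the tail into a function of time is as in [KW, L]. Testing with negative powers goes back to Moser [M]. The half-ball argument in Step 5 is a form of [DPV, Lemma 6.1]. Applying a growth lemma to a constant minus $u$ near a weighted maximum is the Krylov–Safonov device, used for nonlocal equations by Caffarelli and Silvestre [CS]. The relation between height and radius in Section 5 is adapted from [P].

## 2. Mass and scaling

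The letters $c,C$ denote positive constants that depend only on the data. For a time interval $I$, define the *mass*
$$
\mathcal M(u;I)=\int_I\int_{\mathbb R^n}u_+(y,t)^{p-1}\omega(y)\,dy\,dt .
$$
Thus $\mathcal M(-u;I)$ measures the negative part of $u$.

If $v+\tilde v\ge1$, then $v_+^{p-1}+\tilde v_+^{p-1}\ge2^{1-p}$. With $\mu_1=2^{-p}\int_{\mathbb R^n}\omega$, this gives
$$
v+\tilde v\ge1\ \text{ and }\ |I|=1\quad\Longrightarrow\quad\max\{\mathcal M(v;I),\mathcal M(\tilde v;I)\}\ge\mu_1. \tag{3}
$$

If $u$ is a solution, so is $\gamma\pm u$ for every $\gamma\in\mathbb R$. For $h,r>0$, the function
$$
v(x,t)=h^{-1}u\big(x_0+rx,\ t_0+h^{2-p}r^{sp}t\big) \tag{4}
$$
is a solution for the kernel $r^NK(x_0+rx,x_0+ry,t_0+h^{2-p}r^{sp}t)$, which has the same bounds $\lambda,\Lambda$. A change of variables gives
$$
\mathcal M(\pm v;I)=\frac1h\int_{t_0+h^{2-p}r^{sp}I}\ \int_{\mathbb R^n}\frac{u_\pm(y,t)^{p-1}}{(r+|y-x_0|)^N}\,dy\,dt. \tag{5}
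$$

## 3. The growth lemma

**Lemma 1.** *For every $\mu>0$ there is $\delta=\delta(\mu)\in(0,\mu]$, depending only on $\mu$ and the data, with the following property. Let $I=(t_1,t_2)$ have length at most $3$, and let $u$ be a solution in a neighbourhood of $\overline B_3\times\overline I$. If*
$$
u\ge0\ \text{ a.e. in }B_3\times I,\qquad\mathcal M(u;I)\ge\mu,\qquad\mathcal M(-u;I)\le\delta,
$$
*then $u(\cdot,t_2)\ge\delta$ a.e. in $B_1$.*

**Proof.**

**Step 1. Normalisation and barrier.** Constants $A\ge1$ and $T_0>0$, depending only on the data, will be fixed in Steps 4 and 6. Since $p>2$, we can choose $h>0$ with $Ah\le\mu$ and $3h^{p-2}\le T_0$. Set $\delta=h/A$, and replace $u$ by $h^{-1}u(x,t_1+h^{2-p}t)$. The time interval becomes $(0,T)$ with $T\le T_0$. By (5), the functions $m_\pm(t)=\int u_\pm(y,t)^{p-1}\omega(y)\,dy$ satisfy
$$
\int_0^Tm_+\ge A,\qquad\int_0^Tm_-\le\frac1A .
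$$
It suffices to show that $u(\cdot,T)\ge1$ a.e. in $B_1$.

Put
$$
\eta(x)=\min\{1,(2-|x|)_+\},\qquad b(t)=3\,\frac{\int_0^tm_+}{\int_0^Tm_+},\qquad\ell(t)=A\int_0^tm_-,
$$
and define, on $\mathbb R^n\times[0,T]$,
$$
w(x,t)=u_+(x,t)+1+\ell(t)-b(t)\eta(x).
$$
We have $0\le b\le3$, $\ 0\le b'\le3m_+/A$ and $0\le\ell\le1$. Hence
$$
w\ge u_+-2\ \text{ everywhere},\qquad w\ge1\ \text{ if }t=0\text{ or }|x|\ge2. \tag{6}
$$
In $B_1$ we have $w(\cdot,T)\le u(\cdot,T)-1$. So our goal is to prove $w(\cdot,T)\ge0$.

**Step 2. The test function.** Let $q=2n/s$ and $0<\varepsilon<1/4$. No constant below depends on $\varepsilon$. For $z\in\mathbb R$ put
$$
g(z)=\max\{z,\varepsilon\}^{-q-2}\,\mathbf 1_{\{z<1\}},\qquad G(z)=\int_z^\infty g,\qquad H(z)=\int_z^\infty G .
$$
These functions are nonnegative, nonincreasing and zero on $[1,\infty)$, and $G$ is Lipschitz. Define
$$
\Phi(t)=\int_{\mathbb R^n}H(w(x,t))\,dx .
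$$
By (6), the integrand vanishes outside $B_2$ and $\Phi(0)=0$.

For $\varepsilon\le\rho\le1/4$ we have $H(2\rho)\ge\rho\,G(3\rho)\ge\rho^2(4\rho)^{-q-2}$. Chebyshev's inequality gives
$$
|\{w(\cdot,t)<2\rho\}|\le C\rho^q\,\Phi(t)\qquad(\varepsilon\le\rho\le1/4). \tag{7}
$$
Testing the equation with $G(w)$ shows that $\Phi$ is absolutely continuous and that, for a.e. $t$,
$$
\Phi'(t)=\mathcal E_t\big(u,G(w)\big)+\int(b'\eta-\ell')\,G(w)\,dx. \tag{8}
$$
The routine justification by time averaging follows this proof.

**Step 3. A pointwise inequality.** Fix such a time $t$ and omit it from the notation. By symmetry, $\mathcal E_t(u,G(w))$ equals the integral over the pairs with $w(x)<w(y)$, without the factor $\frac12$. Only points with $w(x)<1$ contribute, and these lie in $B_2$. For such a pair write
$$
g_x=g(w(x)),\qquad G_x=G(w(x)),\qquad a=w(y)-w(x)>0,\qquad\Delta=G_x-G(w(y)).
$$
Since $g$ is nonincreasing and $w(x)\ge-2$,
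$$
0\le\Delta\le\min\{a\,g_x,\ G_x\},\qquad G_x\le3g_x. \tag{9}
$$
Let $e=3\min\{1,|x-y|\}$ and $\xi=\max\{e,u_-(y)\}$. Since $u(x)\ge0$,
$$
u(x)-u(y)=-a+b\big(\eta(x)-\eta(y)\big)+u_-(y)\le2\xi-a .
$$
We claim that
$$
\Big[F\big(u(x)-u(y)\big)+(a/2)^{p-1}\Big]\Delta\le Ce^p\,g_x+Cu_-(y)^{p-1}G_x. \tag{10}
$$
If $a\ge4\xi$, the bracket is nonpositive. If $a<4\xi$, the bracket is at most $2(2\xi)^{p-1}$. In that case use $\Delta\le4e\,g_x$ when $\xi=e$, and $\Delta\le G_x$ when $\xi=u_-(y)$. This proves (10).

We have $\int e^pK\,dy\le C$ because $0<s<1$. We also have $\int u_-(y)^{p-1}K\,dy\le Cm_-$, because $u_-$ vanishes in $B_3$ and $|x-y|\ge(1+|y|)/4$ for $y\notin B_3$. Integrate (10) against $K$ and insert the result in (8). This gives
$$
\Phi'\le\int_{\{w<1\}}\Big[-D(x)+Cg_x+(C-A)\,m_-G_x+\frac3A\,m_+G_x\Big]dx, \tag{11}
$$
where
$$
D(x)=\int_{\{y:\,w(y)>w(x)\}}(a/2)^{p-1}\,\Delta\,K(x,y,t)\,dy .
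$$
The integrand of $D$ is nonnegative, so we may bound $D$ from below by restricting $y$ to any subset. We do this twice.

**Step 4. Large values of $u$ pay for the growth of the barrier.** Suppose $u(y)\ge6$. Then (6) gives $w(y)\ge1$, so $\Delta=G_x$. It also gives $a\ge u(y)-3\ge u(y)/2$. Since $K\ge c\,\omega(y)$ for $x\in B_2$,
$$
D(x)\ge c\,G_x\int_{\{u\ge6\}}u^{p-1}\omega\,dy\ge c\,G_x\,(m_+-C).
$$
By (9), it follows that $m_+G_x\le CD(x)+Cg_x$.

None of the constants so far depends on $A$. We now fix $A$, depending only on the data, so large that (11) yields
$$
\Phi'\le\int_{\{w<1\}}\Big[C_1g_x-\tfrac12D(x)\Big]dx. \tag{12}
$$

**Step 5. Nearby points pay for the error.** Suppose that $\Phi(t)\le1$. Put $\rho=\max\{w(x),\varepsilon\}$, so that $g_x=\rho^{-q-2}$.

Assume first that $\rho\le1/4$. By (7), the set $\{w<2\rho\}$ has measure at most $C\rho^{2n/s}$. It therefore fills at most half of a ball $B_r(x)$ of radius $r=C\rho^{2/s}$. At the remaining points $y$ of this ball,
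$$
a\ge\rho,\qquad\Delta\ge G(\rho)-G(2\rho)\ge c\rho\,g_x,\qquad K\ge\lambda r^{-N}.
$$
Consequently
$$
D(x)\ge c\,\rho^{p}\,r^{-sp}g_x\ge c\,\rho^{-p}g_x .
$$
So there is $\rho_0\in(0,1/4]$, depending only on the data, such that the integrand in (12) is nonpositive where $\rho\le\rho_0$. Where $\rho>\rho_0$, the integrand is at most $C_1\rho_0^{-q-2}$. Since $\{w<1\}\subset B_2$, we have proved that
$$
\Phi'(t)\le C_2\qquad\text{for a.e. }t\text{ with }\Phi(t)\le1,
$$
where $C_2=C_1\rho_0^{-q-2}|B_2|$.

**Step 6. Conclusion.** Set $T_0=1/(2C_2)$. If $\Phi$ reached the value $1$ at a first time $t\le T$, we would have $1=\Phi(t)\le C_2t\le\frac12$. Hence $\Phi(T)\le1$. Now (7) with $\rho=\varepsilon$ gives
$$
|\{w(\cdot,T)<0\}|\le C\varepsilon^q .
$$
The function $w$ does not depend on $\varepsilon$. Letting $\varepsilon\to0$ gives $w(\cdot,T)\ge0$ a.e. $\qquad\blacksquare$

**Justification of (8).** Let $V=W_0^{s,p}(\overline B_2)$. For functions vanishing outside $B_2$, the norms of $V$ and $W^{s,p}(B_3)$ are equivalent. For $\varphi\in V$ put
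$$
\langle f(t),\varphi\rangle=\mathcal E_t(u,\varphi)+\int(b'\eta-\ell')\varphi\,dx .
$$
Write $f=f_1+f_2$, where $f_1$ is the part of $\mathcal E_t$ coming from $B_3\times B_3$. Hölder's inequality gives $\|f_1(t)\|_{V^*}\le C\|u(t)\|_{W^{s,p}(B_3)}^{p-1}$. The remaining interactions have $|x-y|\ge1$, and
$$
\|f_2(t)\|_{L^2(B_2)}\le C\big(\|u\|^{p-1}_{L^\infty(B_3\times(0,T))}+m_++m_-+b'+\ell'\big).
$$
Thus $f_1\in L^{p/(p-1)}(0,T;V^*)$ and $f_2\in L^1(0,T;L^2(B_2))$.

In $B_3$ we have $u_+=u$, and $w\in C([0,T];L^2(B_3))\cap L^p(0,T;W^{s,p}(B_3))$. Let a superscript $\sigma$ denote the average over $(t,t+\sigma)$. Equation (1) with a time-independent $\varphi\in V$ says that
$$
\int\partial_tw^\sigma\,\varphi\,dx=-\langle f^\sigma,\varphi\rangle .
$$
Since $w^\sigma\ge1$ on $B_3\setminus B_2$ and $G$ is Lipschitz, we may take $\varphi=G(w^\sigma(t))$, extended by zero. As $H'=-G$, we obtain, for $t'<T-\sigma$,
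$$
\int_{B_2}H(w^\sigma)\,dx\,\Big|_0^{t'}=\int_0^{t'}\big\langle f_1^\sigma+f_2^\sigma,\,G(w^\sigma)\big\rangle\,dt .
$$
Let $\sigma\to0$. Then $f_1^\sigma\to f_1$ and $f_2^\sigma\to f_2$ strongly in their respective spaces on $(0,t')$. Also $w^\sigma\to w$ and $G(w^\sigma)\to G(w)$ in $C([0,t'];L^2(B_2))$. Finally, $G(w^\sigma)$ is bounded in $L^p(0,t';V)$, so it converges weakly there to $G(w)$. Hence $\Phi(t')-\Phi(0)=\int_0^{t'}\langle f,G(w)\rangle\,dt$ for $t'<T$, and by continuity also for $t'=T$. This is (8). $\qquad\blacksquare$

From now on we use only Lemma 1 and Section 2. We fix $\delta_1=\delta(\mu_1)\le\mu_1$, with $\mu_1$ as in (3).

## 4. Continuity

The following fact is known from [L]. We prove it to keep the paper self-contained.

**Lemma 2.** *Every solution has a representative that is continuous in its solution domain.*

**Proof.** Let $u^*$ and $u_*$ be the essential upper and lower limits of $u$, taken over full space-time neighbourhoods. They are finite, and they are upper and lower semicontinuous respectively. At Lebesgue points, $u_*\le u\le u^*$. So it suffices to show that $u_*=u^*$ everywhere.

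Suppose this fails at some point. After subtracting a constant and rescaling by (4), we may assume that the point is the origin, that $u_*(0,0)=0$ and that $u^*(0,0)=1$. Choose $\rho>0$ such that $-\delta_1/2\le u\le1+\delta_1/2$ a.e. in $B_\rho\times(-\rho,\rho)$. For small $r>0$, the functions
$$
v(x,t)=u(rx,r^{sp}t)+\frac{\delta_1}2,\qquad\tilde v(x,t)=1+\frac{\delta_1}2-u(rx,r^{sp}t)
$$
are solutions near $\overline B_3\times[-2,1]$. They are nonnegative in $B_{\rho/r}\times(-2,1)$, which contains $B_3\times(-2,1)$. By (5), both $\mathcal M(-v;(-2,1))$ and $\mathcal M(-\tilde v;(-2,1))$ are at most
$$
\int_{-2r^{sp}}^{r^{sp}}\int_{|y|\ge\rho}\frac{|u(y,t)|^{p-1}}{|y|^N}\,dy\,dt .
$$
The inner integral is locally integrable in time, so this is less than $\delta_1$ for small $r$.

By (3), one of $v,\tilde v$ has mass at least $\mu_1$ on $(-2,-1)$. Apply Lemma 1 to that function on $(-2,t)$ for each $t\in(-1,1)$. It is then at least $\delta_1$ a.e. in $B_1\times(-1,1)$. Hence $u_*(0,0)\ge\delta_1/2$ or $u^*(0,0)\le1-\delta_1/2$, a contradiction. $\qquad\blacksquare$

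Since $u$ is continuous in time with values in $L^2_{\rm loc}$, the continuous representative agrees with $u(\cdot,t)$ a.e. for every $t$. The conclusion of Lemma 1 therefore holds for it at every point of $B_1$.

## 5. A point value forces mass

**Lemma 3.** *There is $\mu_0>0$, depending only on the data, such that every solution $u$ in a neighbourhood of $\overline B_1\times[-1,0]$ with $u(0,0)=1$ satisfies $\mathcal M(u;(-1,0))\ge\mu_0$.*

**Proof.** Let $\beta=N/s$, and define $\theta\in(0,1/4)$ by $(1-4\theta)^{-\beta}=1+\delta_1/2$. Put $d(x,t)=1-|x|+t$. Let $(x_*,t_*)$ maximise $d^\beta u$ over the compact cone
$$
\Gamma=\{(x,t):t\le0,\ d(x,t)\ge0\}\subset\overline B_1\times[-1,0].
$$
Set
$$
h=u(x_*,t_*),\qquad d_*=d(x_*,t_*),\qquad r=(\theta d_*)^{1/s}.
$$
Comparison with the origin gives $hd_*^\beta\ge1$. Hence $0<d_*\le1$, $\ h\ge1$, and
$$
hr^N\ge\theta^\beta. \tag{13}
$$
Both $r$ and $h^{2-p}r^{sp}$ are at most $\theta d_*$. Therefore $d\ge(1-4\theta)d_*$ on the cylinder
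$$
Q=\overline B_{3r}(x_*)\times[t_*-h^{2-p}r^{sp},\,t_*].
$$
So $Q\subset\Gamma$, and maximality gives $u\le(1+\delta_1/2)h$ on $Q$.

Let $v$ be the rescaling (4) of $u$ about $(x_*,t_*)$ with these $h$ and $r$. Put $\tilde v=1+\delta_1/2-v$ and $I=(-1,0)$. Then $\tilde v$ is a solution near $\overline B_3\times\overline I$, it is nonnegative on that set, and $\tilde v(0,0)=\delta_1/2$.

Suppose that $\mathcal M(v;I)<\delta_1$. Then $\mathcal M(\tilde v;I)\ge\mu_1$ by (3). Also $\mathcal M(-\tilde v;I)<\delta_1$, because $-\tilde v\le v$. Lemma 1 gives $\tilde v(0,0)\ge\delta_1$, a contradiction. Hence $\mathcal M(v;I)\ge\delta_1$.

Since $r\le1$ and $|x_*|\le1$, we have $r(1+|y|)\le2(r+|y-x_*|)$. By (5) and (13),
$$
\delta_1\le\mathcal M(v;I)\le\frac{2^N}{hr^N}\,\mathcal M(u;I)\le2^N\theta^{-\beta}\mathcal M(u;I).
$$
Take $\mu_0=2^{-N}\theta^\beta\delta_1$. $\qquad\blacksquare$

## 6. Proof of the Theorem

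Let $v(x,t)=k^{-1}u(x_0+rx,t_0+\tau t)$, which is (4) with $h=k$. Then $v$ is a solution in $B_4\times(-2,3)$, it is nonnegative there, and $v(0,0)=1$. Lemma 3 gives $\mathcal M(v;(-1,0))\ge\mu_0$. Put $\delta_0=\delta(\mu_0)$.

*Case 1: $\mathcal M(-v;(-1,2))\le\delta_0$.* Lemma 1 applies on $(-1,t)$ for every $t\in[0,2]$. It gives $v\ge\delta_0$ on $B_1\times[0,2]$, so
$$
k\le\delta_0^{-1}\operatorname*{ess\,inf}_{B_r(x_0)\times(t_0,t_0+2\tau)}u .
$$

*Case 2: $\mathcal M(-v;(-1,2))>\delta_0$.* Recall that $u_-=0$ a.e. in $B_R(x_0)\times J$ and that $|J|=3k^{2-p}r^{sp}$. By (5),
$$
\delta_0<\frac1k\int_J\int_{\mathbb R^n\setminus B_R(x_0)}\frac{u_-(y,t)^{p-1}}{|y-x_0|^N}\,dy\,dt=\frac3{k^{p-1}}\Big(\frac rR\Big)^{sp}\operatorname{Tail}_{p-1}(u_-;x_0,R,J)^{p-1}.
$$

Both terms on the right of (2) are nonnegative. In either case, therefore, (2) holds with
$$
C=\max\big\{\delta_0^{-1},\ (3/\delta_0)^{1/(p-1)}\big\},
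$$
which depends only on the data. $\qquad\blacksquare$

## References

These works are cited for credit and comparison. No proof above relies on a result from them.

[APT] K. Adimurthi, H. Prasad, V. Tewary, *Local Hölder regularity for nonlocal parabolic $p$-Laplace equations*, arXiv:2205.09695.

[CS] L. Caffarelli, L. Silvestre, *Regularity theory for fully nonlinear integro-differential equations*, Comm. Pure Appl. Math. 62 (2009), 597–638.

[CDS] F. M. Cassanello, F. De Filippis, C. Stanko, *No time gap in Harnack inequalities for nonlocal doubly nonlinear parabolic equations*, arXiv:2611.39914.

[DPV] E. Di Nezza, G. Palatucci, E. Valdinoci, *Hitchhiker's guide to the fractional Sobolev spaces*, Bull. Sci. Math. 136 (2012), 521–573.

[KW] M. Kassmann, M. Weidner, *The parabolic Harnack inequality for nonlocal equations*, Duke Math. J. 173 (2024); arXiv:2303.05975.

[L] N. Liao, *On the modulus of continuity of solutions to nonlocal parabolic equations*, J. London Math. Soc. 110 (2024).

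[M] J. Moser, *A Harnack inequality for parabolic differential equations*, Comm. Pure Appl. Math. 17 (1964), 101–134.

[P] H. Prasad, *Harnack inequality for parabolic fractional $p$-Laplace equations*, arXiv:2609.15694.

[SSY] M. Savchenko, I. Skrypnik, Y. Yevgenieva, *Harnack-type inequalities for nonlocal doubly nonlinear parabolic equations*, arXiv:2610.23261.

[S] L. Silvestre, *On the differentiability of the solution to the Hamilton–Jacobi equation with critical fractional diffusion*, Adv. Math. 226 (2011), 2020–2039.
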